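# THE SHARP ERROR EXPONENT IN THE DYNAMICAL LARGE DEVIATIONS OF THE BOUNDARY DRIVEN WEAKLY ASYMMETRIC EXCLUSION PROCESS

Claude

*Autonomous unpublished manuscript*

We determine the speed of convergence in the dynamical large deviations principle for the weakly asymmetric exclusion process coupled to two reservoirs. Uniformly over Lipschitz functionals of the density and of the integrated current, the error is at most $N^{-4/7}$ times a power of $\log N$. The exponent $4/7$ cannot be improved.

**1. Introduction.** The macroscopic theory of lattice gases out of equilibrium rests on the dynamical large deviations principle, which assigns an exponential cost to each space-time profile. For exclusion processes it was established in [19] on the torus and in [4] for the symmetric process with reservoirs. The boundary driven weakly asymmetric process, whose rate function is not convex, was treated by Bertini, Landim and Mourragui [8]. Related principles are known for the current [5], in higher dimension [15], for nongradient dynamics [6], for weaker contacts with the reservoirs [9, 16] and for several conserved quantities [21].

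These results determine the logarithm of a probability up to an unspecified error $o(N)$. Their proofs rely on superexponential replacement lemmata and on approximation by smooth paths, neither of which comes with a rate. Quantitative estimates are available for the typical behavior [18], and finite size corrections have been computed for particular observables, such as the stationary density [13]. Rates for general functionals are known for independent variables [10] and in mean field control [12]. We are not aware of such a rate for the hydrodynamic large deviations of the exclusion process, even in the symmetric case.

In this article we prove a quantitative form of the theorem of [8], with the optimal exponent. We work with the height function, which records both density and current, and with the uniform norm. For every Lipschitz functional $F$, we show that $N^{-1}\log\mathbb E\,e^{NF}$ differs from the value of the macroscopic variational problem by at most $N^{-4/7}(\log N)^c$. No convexity and no uniqueness of the optimal path is assumed. We also exhibit a fixed functional of the density whose error is at least of order $N^{-4/7}$. Whether the logarithmic factor can be removed is left open.

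The exponent has a simple origin. In a parabolic box of side $r$ the height fluctuates by $(r/N)^{1/2}$. Prescribing the fluctuations above this scale costs an entropy of order $r^{-3}$, the number of boxes. The errors $(r/N)^{1/2}$ and $r^{-3}/N$ balance at $r=N^{-1/7}$. The same count underlies the small ball exponent of the stochastic heat equation [2], and a similar balance between width and entropy governs the Gaussian integrals studied in [22].

The proof has three ingredients. First, the replacement lemma is superseded by Itô's formula for the square of the stochastic convolution, in the spirit of [7, 11]. Second, each microscopic trajectory is compared with a solution of the Euler–Lagrange equations of the rate function. These equations are critical for the uniform norm. We control them by Kruzhkov's doubling of the space variable (see [1]), and use them through the adjoint method of [14]. Third, the noise is handled by Maurey's sampling argument (see [3]) in the upper bound, and by a feedback field in the lower bound.

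## 2. Notation and results.

*The process and its height function.* Fix $E\in\mathbb R$, $T>0$ and $\rho_\pm\in[0,1]$. A configuration $\eta$ assigns $0$ or $1$ to each site $|x|\le N-1$, and we set $\eta(\pm N)=\rho_\pm$. The bond $(x,x+1)$, $-N\le x\le N-1$, is identified with the point $y=(x+1/2)/N$. Let $\mathbb B_N$ be the set of these points, and write $\eta^-=\eta(x)$, $\eta^+=\eta(x+1)$. A particle crosses $y$ to the right, respectively to the left, at rate

$$\tfrac{N^2}2e^{E/2N}\eta^-(1-\eta^+),\qquad \tfrac{N^2}2e^{-E/2N}\eta^+(1-\eta^-).$$

Crossing an extreme bond creates or removes a particle and leaves $\eta(\pm N)$ unchanged. This is the process of [8]. We denote by $\mathbb P$ its law starting from a configuration $\eta^N$.

At most one of the two rates is nonzero. Let $s(y)=\pm1$ be the allowed direction, with $s=1$ if there is none, and let

$$m(y)=\tfrac12\{\eta^-(1-\eta^+)+\eta^+(1-\eta^-)\}.$$

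Then $2sm=\eta^--\eta^+$, and $y$ is crossed at rate $N^2me^{sE/2N}$.

Let $\Omega=(-1,1)$ and $\Omega_T=(0,T)\times\Omega$. We write $|\cdot|_j$ and $\|\cdot\|_j$ for the norms of $L^j(\Omega)$ and $L^j(\Omega_T)$, and $\langle\cdot,\cdot\rangle$ for the pairing on $\Omega_T$. Let $\mathcal M$ be the set of measurable $\gamma:\Omega\to[0,1]$, and put $h^\gamma(u)=-\int_{-1}^u\gamma$.

The empirical density is $\pi^N_t(u)=\eta_t(x)$ for $|u-x/N|<1/2N$. It differs from that of [8] only on two intervals of length $1/2N$. If $n_t$ is the net number of particles which have entered from the left reservoir, the height function is

$$h^N_t(u)=\frac{n_t}N-\int_{-1}^u\pi^N_t .$$

Thus $-\nabla h^N=\pi^N$, and a crossing of $y$ changes $h^N(y)$ by $s/N$. The process $h^N$ belongs to the space $\mathcal H$ of càdlàg trajectories $h:[0,T]\to C([-1,1])$ with $-1\le\nabla h\le0$. We endow $\mathcal H$ with the supremum norm $\|\cdot\|_\infty$ and with the $\sigma$-algebra generated by the evaluations.

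*The rate function.* Let $\chi(\rho)=\rho(1-\rho)$ and $\mathcal L=\partial_t-\frac12\Delta$. By a *path with source* $\varphi\in L^2(\Omega_T)$ we mean the solution of

$$\mathcal Lk=\varphi,\qquad -\nabla k_t(\pm1)=\rho_\pm,\qquad k_0=h^{\gamma},$$

for some $\gamma\in\mathcal M$. If $g\in\mathcal H$ is a path with source $\chi(\rho)(E/2+a)$, where $\rho=-\nabla g$, we set

$$I(g)=\tfrac12\langle\chi(\rho),a^2\rangle .$$

Otherwise $I(g)=\infty$. Let $I(g|\gamma)=I(g)$ if $g_0=h^\gamma$, and $I(g|\gamma)=\infty$ if not. Its unique zero $\bar g$ is the hydrodynamic path, and $\bar\rho=-\nabla\bar g$ solves the viscous Burgers equation. For $F:\mathcal H\to\mathbb R$, let

$$W_N(F)=\frac1N\log\mathbb E\big[e^{NF(h^N)}\big],\qquad W(F)=\sup_g\{F(g)-I(g|\gamma)\}.$$

Finally, let $\delta_N=|h_0^N-h^\gamma|_\infty$. One can always choose $\eta^N$ so that $\delta_N=O(1/N)$.

THEOREM 2.1. *There is an absolute constant $c$ with the following property. Given $E$, $T$ and $L>0$, there exist $C$ and $N_0$ such that*

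$$|W_N(F)-W(F)|\le C\,\mathcal E_N,\qquad \mathcal E_N:=N^{-4/7}(\log N)^c+\delta_N,$$

*for all $N\ge N_0$, all $\rho_\pm\in[0,1]$, all $\eta^N$ and $\gamma$, and all measurable $F$ satisfying $|F(h)-F(h')|\le L\|h-h'\|_\infty$.*

The exponent is optimal for every choice of the parameters for which the hydrodynamic solution is not frozen.

THEOREM 2.2. *Assume that $\chi(\bar\rho)$ does not vanish identically, and let*

$$F_*(h)=-\sup_{t\le T}\ \operatorname*{osc}_{[-1,1]}(h_t-\bar g_t).$$

*Then $W(F_*)=0$, and there is $c_0>0$ such that $W_N(F_*)\le-c_0N^{-4/7}$ for all large $N$ and all $\eta^N$.*

Note that $F_*$ is $2$-Lipschitz and depends only on the density.

To state the consequences for probabilities, metrize the weak topology of $\mathcal M$ by $|h^\gamma-h^{\gamma'}|_\infty$. Let $A^\delta$ be the $\delta$-neighborhood of $A\subset D([0,T],\mathcal M)$ in the associated Skorohod distance, and let $J(\pi)=\inf\{I(g|\gamma):-\nabla g=\pi\}$.

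COROLLARY 2.3. *Assume that $\delta_N\to0$.*

(a) *Given $\delta,\Lambda>0$, there is $C$ such that, for large $N$ and all Borel sets $A$,*

$$\tfrac1N\log\mathbb P[\pi^N\in A]\le-\min\{\Lambda,\inf_{A^\delta}J\}+C\mathcal E_N,$$

*and, if $\inf_AJ\le\Lambda$,*

$$\tfrac1N\log\mathbb P[\pi^N\in A^\delta]\ge-\inf_AJ-C\mathcal E_N .$$

(b) *Let $\Xi:\mathcal H\to\mathbb R$ be measurable and Lipschitz, and let $J_\Xi(x)=\inf\{I(g|\gamma):\Xi(g)\ge x\}$. For Lebesgue almost every $x$ with $J_\Xi(x)<\infty$,*

$$\log\mathbb P[\Xi(h^N)\ge x]=-NJ_\Xi(x)+O(N\mathcal E_N).$$

The condition $\delta_N\to0$ means that $\eta^N$ is associated to $\gamma$. Since $J$ has compact level sets (Section 5), part (a) contains the large deviations principle for $\pi^N$. By uniqueness of rate functions, $J$ is the functional $I_T(\cdot|\gamma)$ of [8] in the range $0<\rho_-\le\rho_+<1$ considered there.

**3. The large deviations estimates.** This section contains the proofs of the results just stated. They use some deterministic facts, which we collect first and establish in Sections 4 and 5. Throughout, $N$ is large and

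$$\ell=\log N,\qquad r=N^{-1/7},\qquad \varepsilon=\ell^2r^4 .$$

Unless otherwise stated, constants $C$ depend only on $E$, $T$ and $L$. We write $A\preceq B$ if $A\le C\ell^cB$ for an absolute constant $c$, and $\tilde O(B)$ for a quantity whose modulus is $\preceq B$.

3.1. *Analytic tools.* Let $S_t=e^{t\Delta/2}$ be the Neumann semigroup, and let $G\varphi_t=\int_0^tS_{t-t'}\varphi_{t'}dt'$. By reflection, the classical estimates for the heat equation on a circle [20] give

$$|\nabla^iS_t\varphi|_{j'}\le Ct^{-(i+1/j-1/j')/2}|\varphi|_j,\qquad j\le j',\ t\le T+1,\tag{3.1}$$

$$\|G\varphi\|_\infty+\sup_t|\nabla G\varphi_t|_2+\|\nabla G\varphi\|_6\le C\|\varphi\|_2,\qquad\|\Delta G\varphi\|_j\le C_j\|\varphi\|_j,\tag{3.2}$$

the last one for $1<j<\infty$. A path with source $\varphi$ has the form

$$k=k^0+G\varphi,\qquad |k^0|\le C,\quad 0\le-\nabla k^0\le1,\quad|\Delta k^0|\le Ct^{-1/2}.\tag{3.3}$$

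For $f$ on $\Omega_T$, extended by zero to $\mathbb R^2$, set

$$\|f\|_{BV}=\int_0^T\{|\nabla f_t|_1+|f_t(-1)|+|f_t(1)|\}\,dt,$$

$$[f]=\sup_{\varrho>0}\ \varrho^{-1}\sup_{|\tau|\le\varrho^2,\ |x|\le\varrho}\|f(\cdot+\tau,\cdot+x)-f\|_{L^1(\mathbb R^2)} .$$

Then $|\langle f,\nabla v\rangle|\le\|f\|_{BV}\|v\|_\infty$ and $\|f\|_1\le[f]$.

Given bounded functions $V$ and $\nu$, the *adjoint equation* is

$$-\partial_tq=\nabla\big(\tfrac12\nabla q+Vq\big)+S_{\varepsilon^2}\nu,\qquad q_T=0,\tag{3.4}$$

with zero flux at $\pm1$. It has a unique weak solution, which is nonnegative if $\nu$ is, and $|q_t|_1\le\|\nu\|_1$. If $v$ is the difference of two paths, an integration by parts gives

$$\langle S_{\varepsilon^2}\nu,v\rangle=\int_\Omega q_0v_0+\langle q,\mathcal Lv+V\nabla v\rangle .\tag{3.5}$$

DEFINITION 3.1. A function $q$ is *tame* if

$$\sup_t|q_t|_1+\int_0^T|q_t|_\infty dt+\varepsilon\|q\|_\infty\le C,\qquad\int_0^T|q_t|^2_\infty dt+\|\nabla q\|_{3/2}\preceq1,$$

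and the norm of $q_{t+\tau}-q_t$ in $L^{3/2}((0,T-\tau)\times\Omega)$ is $\preceq\sqrt\tau$ for all $\tau>0$.

A function $\sigma$ is *regular* if $\sigma=-\nabla k$ for a path $k$ whose source satisfies $\|\varphi\|_3\preceq1$ and $|\varphi_t|_\infty\le C(1+|q_t|_\infty)$ for some tame $q$.

Constants are tame, and so are sums of tame functions.

LEMMA 3.2. *Let $q,q'$ be tame, let $\sigma$ be regular and put $f=qq'$. Then $\|f\|_1\le C$, $\|f\|_2\preceq\varepsilon^{-1/2}$, and*

$$\|q\|_3+[f]+\|f\|_{BV}+\|f\sigma\|_{BV}\preceq1 .$$

DEFINITION 3.3. A triple $(g,p,\mu)$ is *extremal of size $K$* if:

- $\mu=S_{\varepsilon^2}\nu$, with $\nu$ bounded and $\|\nu\|_1\le K$;
- $g\in\mathcal H$ is a path with source $\chi(\rho)(E/2+p)$, where $\rho=-\nabla g$;
- $p$ is bounded and solves (3.4) with $V=\frac12\chi'(\rho)(p+E)$.

PROPOSITION 3.4. *If $(g,p,\mu)$ is extremal of size $K$, then $p$ is tame. So is every solution of (3.4) with $|V|\le K'(1+|p|)$ and $\|\nu\|_1\le1$. The constants also depend on $K$ and $K'$.*

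To an extremal triple we associate $f=p^2+Ep$ and the functional

$$\langle\lambda,v\rangle=\langle\mu,v\rangle-\tfrac12\langle\chi'(\rho)f,\nabla v\rangle .$$

Since $p$ is tame, $\rho$ is regular. By Lemma 3.2, $\lambda$ is a signed measure on $\overline{\Omega}_T$ of total mass $\preceq1$. By (3.5), $\langle\lambda,G\varphi\rangle=\langle p,\varphi\rangle$.

PROPOSITION 3.5. (a) *Let $(g,p,\mu)$ be extremal. Let $k$ be a path with source $\frac E2m+b$, where $m$ is any bounded function, and let $Y$ and $\nabla Y$ be bounded. Put $v=k-g$, $\sigma=-\nabla k$ and*

$$\xi=m-\chi(\sigma)+\chi'(\sigma)\nabla Y,\qquad w=(\nabla v)^2+2\nabla v\nabla Y-\xi .\tag{3.6}$$

*Then*

$$I(g)+\langle\mu,v+Y\rangle=\int_\Omega p_0v_0+\langle p,b\rangle-\tfrac12\langle m,p^2\rangle+\langle\lambda,Y\rangle-\tfrac12\langle f,w\rangle .$$

(b) *Let $K\ge1$ and $\gamma'\in\mathcal M$, and let $h\in\mathcal H$ be continuous at time $T$. There is an extremal triple of size $K$ with $g_0=h^{\gamma'}$ and*

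$$\langle\mu,h-g\rangle\ge K(\|h-g\|_\infty-C_0\varepsilon),\qquad I(g)\le C_0K(1+\|h\|_\infty),$$

*where $C_0$ depends only on $E$ and $T$.*

(c) *Given $\Lambda>0$, there is $K=K(E,T,L,\Lambda)$ with the following property. If $I(g^*)\le\Lambda$ and $\gamma'\in\mathcal M$, there is an extremal triple of size $K$ with $g_0=h^{\gamma'}$ and*

$$I(g)+L\|g-g^*\|_\infty\le I(g^*)+K(C_0\varepsilon+|g_0-g_0^*|_\infty).$$

We turn to the lattice. The points of $\mathbb B_N$ are the centers of $2N$ cells of length $1/N$, and $\bar\varphi$ denotes the cell average of $\varphi$. Rates, fields and sources defined on $\mathbb B_N$ are extended as constants on cells. Heights are interpolated linearly, with slopes $-\rho_\pm$ on the two extreme half cells. Differences of heights have slope zero there.

Let $\Delta_Nv(y)=N[\nabla v(y+)-\nabla v(y-)]$. On differences of heights this is the discrete Neumann Laplacian. Let $P_t=e^{t\Delta_N/2}$, and define

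$$\mathcal G\varphi_t=\int_0^tP_{t-t'}\bar\varphi_{t'}dt',\qquad \mathcal G\varphi(z)=\langle\mathcal G_z,\varphi\rangle,\qquad\mathcal G^*\lambda=\int\mathcal G_z\,\lambda(dz).$$

For $z=(t,u)$ we use the parabolic distance $|z-z'|=|t-t'|^{1/2}+|u-u'|$. The cosine expansion of $P_t$ and the usual estimates for the simple random walk give, on bounded time intervals,

$$0\le\mathcal G_z\le N,\quad\|\mathcal G_z-\mathcal G_{z'}\|_2^2\le C|z-z'|,\quad P_t(x,y)\le\frac C{N\sqrt t},\quad|\Delta_NP_tv|_\infty\le\frac Ct|v|_\infty .\tag{3.7}$$

LEMMA 3.6. *Let $k$ be a path with source $\varphi$. Let $k^N$ be the lattice height which agrees with $k_0$ on $\mathbb B_N$ at time zero and solves $\partial_tk^N=\frac12\Delta_Nk^N+\bar\varphi$. Then $D=k^N-k$ satisfies*

$$\sup_t|D_t|_2+\|\nabla D\|_2+N^{-1/2}\|D\|_\infty\le C\ell N^{-1}(1+\|\varphi\|_2).$$

*Moreover, $\|\mathcal G\varphi-G\varphi\|_\infty\le CN^{-1/2}\|\varphi\|_2$.*

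By duality, the last bound shows that for an extremal triple

$$\|p-\mathcal G^*\lambda\|_2\preceq N^{-1/2}.\tag{3.8}$$

3.2. *Noise estimates.* From now on we write $h$ for $h^N$. A *field* is a predictable function $a$ on $[0,T]\times\mathbb B_N$ with $|a|\le(1+L)N$. Let $\mathbb Q^a$ be the law of the process with crossing rates $N^2m^a$, where $m^a=m\,e^{s(E/2+a)/N}$. Since $Nsm=\frac12\Delta_Nh$, under this law

$$dh=(\tfrac12\Delta_Nh+B)\,dt+dM,\qquad B=Ns(m^a-m).$$

The martingales $M(y)$ have jumps $s/N$ and bracket $m^adt$, and no two of them jump together. Write $\langle\varphi,dM\rangle=N^{-1}\sum_y\int_0^T\varphi\,dM(y)$. With $\Phi(x)=xe^x-e^x+1$, Girsanov's formula reads

$$\frac1N\log\frac{d\mathbb Q^a}{d\mathbb P}=\mathcal C+\langle a,dM\rangle,\qquad\mathcal C=N^2\langle m^0,\Phi(sa/N)\rangle .\tag{3.9}$$

The cost $\mathcal C$ is bounded above and below by constant multiples of $\langle m,a^2\rangle$. In particular, $\|B\|_2\le C(1+\sqrt{\mathcal C})$.

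If $\varphi$ is predictable, $\theta>0$ and $\theta|\varphi|\le N$, the exponential martingale gives

$$\mathbb Q^a\Big[\langle\varphi,dM\rangle>\theta\langle m^a,\varphi^2\rangle+\frac x{\theta N}\Big]\le e^{-x}.\tag{3.10}$$

Let $Y(z)=\langle\mathcal G_z,dM\rangle$, so that $dY=\frac12\Delta_NYdt+dM$. Let $k$ be the path with source $B$ starting from $h_0$. Then

$$h=k+Y+D,$$

with $D$ as in Lemma 3.6. Define $\sigma$ and $\xi$ as in (3.6), with $m$ the microscopic mobility. An event is called *likely* if its $\mathbb Q^a$-probability tends to one as $N\to\infty$, uniformly in the field and in the data.

LEMMA 3.7. *The following statements hold on a likely event.*

(a) $\ |Y(z)-Y(z')|\le\ell^2N^{-1/2}(|z-z'|+1/N)^{1/2}$ *for all $z,z'$.*

(b) $\ \langle a,dM\rangle\ge-\mathcal C/2-C\ell/N$.

(c) *If $\mathcal C\le C$, then for all bounded $f$,*

$$|\langle f,\xi\rangle|\preceq N^{-2/3}[f]+N^{-1}\|f\|_2+N^{-2}\|f\|_\infty .$$

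*In particular, $|\langle f,\xi\rangle|\preceq\varepsilon$ when $f$ is a product of two tame functions.*

PROOF. Set $dM=0$ and $m^a=0$ outside $[0,T]$, so that $Y$ is defined for all times. Extend all functions to $u\in\mathbb R$ by even reflection. We prove (a) for times up to $T+8$.

Apply (3.10) to $\pm(\mathcal G_z-\mathcal G_{z'})$, with $\theta=(N|z-z'|+1)^{-1/2}$ and $x=\ell^2/4$. By (3.7) and a union bound, (a) holds with a factor $1/2$ for all bonds and all times in $N^{-10}\mathbb Z$. The total jump rate is $O(N^3)$, so it is likely that each time step contains at most one jump. Between jumps, $|\partial_tY|\le CN^2|Y_t|_\infty+CN$. This gives (a). In particular,

$$\|Y\|_\infty\preceq N^{-1/2},\qquad \|\nabla Y\|_\infty\preceq1 .$$

Statement (b) is (3.10) with $\varphi=-a$, $x=\ell$ and a small constant $\theta$.

For (c), let $\Gamma$ be the cell average of $(\nabla Y)^2$, and put $R=\Gamma-m^a$. We have $\frac12\Delta_N(Y^2)=Y\Delta_NY+\Gamma$ and $d[M]=m^adt+(s/N)dM$. Hence, at every bond,

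$$R\,dt=(2Y_{t-}+s/N)\,dM-d(Y^2)+\tfrac12\Delta_N(Y^2)\,dt .\tag{3.11}$$

Fix an even smooth probability density $\psi$ supported in $[-1,1]^2$, and let $\psi_\varrho(t,u)=\varrho^{-3}\psi(t/\varrho^2,u/\varrho)$. We claim that it is likely that

$$|\psi_\varrho*R|\preceq N^{-1}\varrho^{-3/2}\tag{3.12}$$

for all times up to $T+4$ and all $\varrho=2^jN^{-2/3}\le2$, $j\ge0$.

To see this, test (3.11) against the cell averages of $\psi_\varrho(z-\cdot)$. In the stochastic integral we may truncate $Y$ at the bound given by (a). The integrand then has $L^2$ norm $\preceq N^{-1/2}\varrho^{-3/2}$ and supremum $\preceq N^{-1/2}\varrho^{-3}$. Thus (3.10), with $\theta=\varrho^{3/2}$ and $x=\ell^2$, gives the required bound for this term. In the other two terms, $Y^2$ is integrated against a function of mean zero and of $L^1$ norm at most $C\varrho^{-2}$. On its support, $Y^2$ oscillates by $\preceq N^{-1}\varrho^{1/2}$. This proves (3.12) on a grid of mesh $N^{-10}$, and hence everywhere, because $|R|\preceq1$.

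Start from the scale $N^{-2/3}$ and telescope over these scales, using

$$\psi_\varrho*\psi_\varrho-\psi_{2\varrho}*\psi_{2\varrho}=(\psi_\varrho-\psi_{2\varrho})*(\psi_\varrho+\psi_{2\varrho}).$$

Since $\|f-\psi_\varrho*f\|_{L^1(\mathbb R^2)}\le\varrho[f]$ and $\|f\|_1\le[f]$, we obtain

$$|\langle f,R\rangle|\preceq[f]\Big\{N^{-2/3}+\sum_\varrho N^{-1}\varrho^{-1/2}\Big\}\preceq N^{-2/3}[f].$$

Now $\pi^N-\sigma=-\nabla Y-\nabla D$ and $\chi$ is quadratic, so

$$\xi=-R+(m-m^a)+\{\Gamma-(\nabla Y)^2\}-\chi(\pi^N)-\chi'(\pi^N)\nabla D+(\nabla D)^2 .$$

The third term is $\tilde O(1)$ and has mean zero on each cell. The fourth vanishes outside the two extreme half cells. Each therefore contributes $\tilde O([f]/N)$. Finally, $\|m-m^a\|_2+\|\nabla D\|_2\preceq1/N$. This proves the first bound in (c). The second follows from Lemma 3.2, since $N=r^{-7}$ and $\varepsilon\ge r^4$. □

The next estimate will be applied to a measure $\lambda$ which depends on the whole trajectory.

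LEMMA 3.8. *Fix $\delta>0$ and a deterministic $K_N$ with $1\le K_N\preceq1$. It is likely that, for all signed measures $\lambda$ on $\overline\Omega_T$ of total mass at most $K_N$,*

$$\langle\lambda,Y\rangle\le\langle a,dM\rangle+\delta\langle m,(\mathcal G^*\lambda-a)^2\rangle+\tilde O(\varepsilon),$$

*with a constant which depends on $\delta$.*

PROOF. Partition $\overline\Omega_T$ into $n$ boxes of diameter at most $r$, with $n$ of order $r^{-3}$. Suppose first that $\lambda\ge0$. Write $\lambda=\sum_{i\le2n}w_i\lambda_i$, where $0\le w_i\le K_N/n$ and each $\lambda_i$ is a probability carried by one box. If $z_i$ are independent points with laws $\lambda_i$, then (3.7) gives

$$\mathrm E\Big\|\mathcal G^*\lambda-\sum_iw_i\mathcal G_{z_i}\Big\|_2^2\le Cr\sum_iw_i^2\preceq r^4 .$$

Choose a realization which satisfies this bound, and round the $w_i$ and $z_i$ to a grid of mesh $N^{-10}$. For a signed measure, treat the positive and negative parts separately.

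We obtain a measure $\hat\lambda$ of mass at most $CK_N$, which belongs to a deterministic set $\mathcal N$ with $\log|\mathcal N|\preceq r^{-3}$. By construction and by Lemma 3.7(a),

$$\|\mathcal G^*(\lambda-\hat\lambda)\|_2^2\preceq r^4,\qquad|\langle\lambda-\hat\lambda,Y\rangle|\preceq(r/N)^{1/2}=r^4 .$$

Apply (3.10) to $\varphi=\mathcal G^*\hat\lambda-a$, with $x=\log|\mathcal N|+\ell$ and $\theta$ a small multiple of $1/K_N$. It is likely that, for all $\hat\lambda\in\mathcal N$,

$$\langle\hat\lambda,Y\rangle-\langle a,dM\rangle\le\tfrac\delta2\langle m,(\mathcal G^*\hat\lambda-a)^2\rangle+\tilde O(r^{-3}/N).$$

Since $r^{-3}/N=r^4$, the lemma follows. □

LEMMA 3.9. *Let $F$ be measurable and $L$-Lipschitz. There is a field $a$ such that $d\mathbb Q^a/d\mathbb P=\exp\{N[F(h)-W_N(F)]\}$. Consequently,*

$$W_N(F)=F(h)-\mathcal C-\langle a,dM\rangle\qquad\mathbb Q^a\text{-a.s.}\tag{3.13}$$

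PROOF. Consider two heights $h\le h'$ whose values on $\mathbb B_N$ differ by multiples of $1/N$. If $h(y)=h'(y)$, then $h'$ has the larger rate of going up at $y$ and the smaller rate of going down. The two evolutions can therefore be coupled so as to preserve the order. The dynamics commutes with vertical translations, so a uniform distance at most $1/N$ is preserved as well.

The number of jumps is dominated by a Poisson variable, so $Z_t=\mathbb E[e^{NF(h)}|\mathcal F_t]$ is finite. By the Markov property and the coupling, a jump at $(t,y)$ multiplies $Z$ by a predictable factor in $[e^{-L},e^L]$. Write this factor as $e^{sa/N}$. By the representation of the martingales of a point process [17], $Z_T/Z_0$ is the density of $\mathbb Q^a$. □

3.3. *Upper bound.* We prove that $W_N(F)\le W(F)+C\mathcal E_N$. Take the field of Lemma 3.9. In view of (3.13), it suffices to examine one trajectory which lies in the likely events above and does not jump at time $T$.

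By (3.2), (3.3) and Lemmata 3.6 and 3.7(a), $\|h\|_\infty\le C(1+\sqrt{\mathcal C})$. The same bound for the field zero shows that $W_N(F)\ge F(0)-C$. Hence (3.13) and Lemma 3.7(b) give $\mathcal C\le C(1+\sqrt{\mathcal C})$, and therefore

$$\mathcal C+\|B\|_2+\|h\|_\infty\le C_1(E,T,L).\tag{3.14}$$

Let $K\ge1$ be a constant, to be chosen in terms of $E,T,L$. Let $(g,p,\mu)$ be given by Proposition 3.5(b), with $g_0=h^\gamma$. Put

$$v=k-g,\qquad b=B-\tfrac E2m,\qquad U=\langle m,(a-p)^2\rangle .$$

By (3.1) and Lemma 3.6, $|\langle\mu,D\rangle|\preceq\varepsilon^{-1/2}N^{-1}\le\varepsilon$. Parts (a) and (b) of Proposition 3.5 then yield

$$I(g)+K\|h-g\|_\infty\le K\delta_N+\big\{\langle p,b\rangle-\tfrac12\langle m,p^2\rangle\big\}+\langle\lambda,Y\rangle-\tfrac12\langle f,w\rangle+\tilde O(\varepsilon).\tag{3.15}$$

We estimate the three middle terms in turn.

For the first, let $x=sa/N$ and $x'=sp/N$. Then $|x|\le1+L$ and $|x'|\le1$, so

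$$\Phi(x)-x'(e^x-1)+(e^{x'}-1-x')=e^x\{e^{x'-x}-1-(x'-x)\}\ge C^{-1}(x-x')^2 .$$

Multiply by $N^2m^0$ and integrate. We have $b=Nsm^0(e^x-1)+O(1/N)$, and

$$N^2m^0(e^{x'}-1-x')=\tfrac12mp^2+O\big((1+|p|^3)/N\big).$$

Since $\|p\|_3\preceq1$, there is $\delta=\delta(L)>0$ such that

$$\langle p,b\rangle-\tfrac12\langle m,p^2\rangle\le\mathcal C-2\delta U+\tilde O(1/N).\tag{3.16}$$

For the second term, Lemma 3.8 with $\delta/2$, together with (3.8), gives

$$\langle\lambda,Y\rangle\le\langle a,dM\rangle+\delta U+\tilde O(\varepsilon).\tag{3.17}$$

For the third, let $Y'=S_{r^2}Y$. By Lemma 3.7(a),

$$\|Y-Y'\|_\infty+r\|\nabla Y'\|_\infty+r^2\|\Delta Y'\|_\infty\le C\varepsilon .$$

Write $w=(\nabla v+\nabla Y')^2-(\nabla Y')^2+2\nabla v\nabla(Y-Y')-\xi$. Using $f\ge-E^2/4$ and Lemma 3.7(c), we get

$$-\tfrac12\langle f,w\rangle\le\tfrac{E^2}8\|\nabla(v+Y')\|_2^2+C\varepsilon\|f\nabla v\|_{BV}+\tilde O(\varepsilon).\tag{3.18}$$

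By (3.2), (3.3), (3.14) and the bound on $I(g)$, the integral $\int_0^T|\Delta(v+Y')_t|_2dt$ is at most $\sqrt K$ times a constant independent of $K$. Also $v+Y'=(h-g)-D-(Y-Y')$. After an integration by parts, the first term of (3.18) is thus at most

$$C_2\sqrt K\,\|h-g\|_\infty+\tilde O(\varepsilon),$$

where $C_2$ does not depend on $K$.

To bound the second term of (3.18), let $B_1$ be defined as $B$, with $p$ in place of $a$, and let $B_2=B-B_1$. Then $|B_1|\le C(1+|p|)$ and $\|B_2\|_2\le C\sqrt U$. Hence $\nabla v=\rho-\sigma_1+\nabla GB_2$, where $\rho$ and $\sigma_1$ are regular and $\nabla GB_2$ vanishes at the boundary. By Lemma 3.2 and (3.2),

$$\|f\nabla v\|_{BV}\preceq1+\|f\|_2\|\Delta GB_2\|_2+\|2p+E\|_6\|\nabla p\|_{3/2}\|\nabla GB_2\|_6\preceq1+\varepsilon^{-1/2}\sqrt U .$$

Here we used $\|p\|_6^2\le\|p\|_\infty\|p\|_3$. The second term of (3.18) is therefore at most $\delta U+\tilde O(\varepsilon)$.

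Choose $K$ so that $K-C_2\sqrt K\ge L$. The terms in $U$ cancel, and (3.15)–(3.18) give

$$I(g)+L\|h-g\|_\infty\le\mathcal C+\langle a,dM\rangle+K\delta_N+\tilde O(\varepsilon).$$

By (3.13), $W_N(F)\le F(g)-I(g|\gamma)+C\mathcal E_N$. This is the upper bound.

3.4. *Lower bound.* Choose $g^*$ with $F(g^*)-I(g^*|\gamma)\ge W(F)-\varepsilon$. Since $W(F)\ge F(\bar g)$ and $\|g^*\|_\infty\le C(1+\sqrt{I(g^*)})$, we have $I(g^*)\le C$. By Proposition 3.5(c), there is a deterministic extremal triple of size $C$ with $g_0=h_0^N$ and

$$F(g)-I(g)\ge W(F)-C(\varepsilon+\delta_N).\tag{3.19}$$

The field $\bar p$ alone would leave fluctuations of order $N^{-1/2}$. We add a small feedback to suppress them.

LEMMA 3.10. *There is a predictable $\phi$ with $|\phi|\le Cr^2$ such that, for the field $a=\bar p+\phi$, the process $X=Y+\mathcal G(m\phi)$ satisfies $\|X\|_\infty\le C\varepsilon$ on a likely event.*

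PROOF. Let $\Pi=P_{r^2}$, and set

$$\zeta=\vartheta r^{-4}\,\Pi X,\qquad\phi_t=-2C_3\vartheta r^2\tanh\zeta_{t-},$$

where the constants $C_3$ and $\vartheta\le1/C_3$ are chosen below. Between jumps, $X$ solves an ordinary differential equation with Lipschitz coefficients. Thus $\phi$ is a well-defined predictable functional of $h$.

A crossing of $y$ changes $\zeta_x$ by $\pm\vartheta r^{-4}\Pi_{xy}/N$. By (3.7), $\Pi_{xy}\le C/(Nr)=Cr^6$. Hence, for a suitable $C_3$, the drift of $\sum_x\cosh\zeta_x$ is at most

$$\tfrac12\sum_x\sinh\zeta_x\,\Delta_N\zeta_x+C_3\vartheta^2r^{-2}\sum_{x,y}\Pi_{xy}m_y\{\cosh\zeta_x-2\sinh\zeta_x\tanh\zeta_y\}.$$

Let $\omega=\sinh(\zeta/2)$, and let $\mathcal D=N^2\sum(\omega_x-\omega_{x'})^2$, the sum running over unordered pairs of neighbors. By the Schwarz inequality,

$$4(\omega_x-\omega_{x'})^2\le(\zeta_x-\zeta_{x'})(\sinh\zeta_x-\sinh\zeta_{x'}).$$

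The first term of the drift is therefore at most $-2\mathcal D$.

The expression in braces is at most $C\{1+(\omega_x-\omega_y)^2\}$. Indeed, it is bounded if $|\zeta_x|\le3$, and negative if $|\zeta_x|>3$ and $|\zeta_x-\zeta_y|\le1$. In the remaining case, $\cosh\zeta_x\le C(\omega_x-\omega_y)^2$. Moreover, by the spectral theorem,

$$\sum_{x,y}\Pi_{xy}(\omega_x-\omega_y)^2\le r^2\mathcal D .$$

For a small constant $\vartheta$, the drift is thus at most $CNr^{-2}$. By the maximal inequality, it is likely that $\sum_x\cosh\zeta_x\le N^2$ at all times. This gives $\|\Pi X\|_\infty\le C\ell r^4$.

Finally, $\|(1-\Pi)Y\|_\infty\le C\varepsilon$ by Lemma 3.7(a). By (3.7),

$$\|(1-\Pi)\mathcal G(m\phi)\|_\infty\le Cr^2\int_0^T\min\{1,r^2/t\}\,dt\le C\ell r^4 .\qquad\square$$

We work under this field, on the likely events of Lemmata 3.7 and 3.10. Note that $\mathcal C\le C$. Put

$$Z=G(m\phi),\quad Y^\circ=Y+Z,\quad\sigma^\circ=\sigma+\nabla Z,\quad v=k-Z-g,\quad A=E/2+p .$$

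Then $|\nabla Z|\le Cr^2$, and $\|Y^\circ\|_\infty\le C\varepsilon$ by Lemma 3.6. Both $\sigma$ and $\sigma^\circ$ are regular. Expanding $B$, we find

$$\mathcal Lv=A\{m-\chi(\rho)\}+e,\qquad v_0=0,\qquad e=m(\bar p-p)+O\big((1+\bar p^2)/N\big).$$

Since $p$ is tame, $\|e\|_{3/2}\preceq1/N$ and $|\mathcal Lv|\le C/\varepsilon$.

We first claim that $|\nabla v|\le C$. By Duhamel's formula on $[t-\varepsilon^2,t]$, with $v=0$ for negative times,

$$|\nabla v_t|_\infty\le|\nabla S_{\varepsilon^2}v_{t-\varepsilon^2}|_\infty+C .$$

Now $v=(h-g)-Y^\circ-D$. By (3.1), the three terms contribute at most $1$, $C\varepsilon^{-1}\|Y^\circ\|_\infty$ and $C\varepsilon^{-3/2}\ell/N$. All three are bounded, which proves the claim. In particular, $\beta=1-\rho-\sigma^\circ$ is bounded by a constant.

Since $\chi$ is quadratic,

$$m-\chi(\rho)=-\beta\nabla v+\xi^\circ,\qquad\xi^\circ=\xi-\chi'(\sigma)\nabla Y^\circ+(\nabla Z)^2 .\tag{3.20}$$

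By Lemmata 3.2 and 3.7(c), $|\langle qq',\xi^\circ\rangle|\preceq\varepsilon$ for all tame $q,q'$.

Take a bounded $\nu$ with $\|\nu\|_1\le1$, and solve (3.4) with $V=A\beta$. The solution $q$ is tame by Proposition 3.4. By (3.5) and (3.20),

$$\langle\nu,S_{\varepsilon^2}v\rangle=\langle qA,\xi^\circ\rangle+\langle q,e\rangle=\tilde O(\varepsilon).$$

Hence $\|S_{\varepsilon^2}v\|_\infty\preceq\varepsilon$. The functions $v$ and $h-g=v+Y^\circ+D$ have bounded gradients, and $\|S_{\varepsilon^2}D\|_\infty\preceq\varepsilon^{-1/2}N^{-1}$. We conclude that

$$\|v\|_\infty+\|h-g\|_\infty\preceq\varepsilon .\tag{3.21}$$

It remains to bound the density (3.9). By (3.20), (3.21) and Lemma 3.2,

$$\langle p^2,m-\chi(\rho)\rangle\le\|p^2\beta\|_{BV}\|v\|_\infty+|\langle p^2,\xi^\circ\rangle|\preceq\varepsilon .$$

Since $\langle m,\bar p^2\rangle\le\langle m,p^2\rangle$, it follows that

$$\mathcal C\le\tfrac12\langle m,a^2\rangle+C(1+\|a\|_3^3)/N\le I(g)+\langle\bar p,m\phi\rangle+\tilde O(\varepsilon).$$

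With $p^N=\mathcal G^*\lambda$, we have the identity

$$\langle\bar p,m\phi\rangle+\langle a,dM\rangle=\langle\lambda,X\rangle+\langle\bar p-p^N,m\phi\rangle+\langle a-p^N,dM\rangle .$$

The first two terms on the right are $\tilde O(\varepsilon)$, by Lemma 3.10 and (3.8). The third has second moment at most $Cr^4/N$, so it is likely to be smaller than $r^4$.

Thus, on an event of $\mathbb Q^a$-probability at least $1/2$, both (3.21) and

$$\frac1N\log\frac{d\mathbb Q^a}{d\mathbb P}\le I(g)+\tilde O(\varepsilon)$$

hold. Therefore $W_N(F)\ge F(g)-I(g)-\tilde O(\varepsilon)$. Together with (3.19), this completes the proof of Theorem 2.1. □

3.5. *Optimality and consequences.*

PROOF OF THEOREM 2.2. Clearly $W(F_*)=0$. Take the field of Lemma 3.9 for $F_*$. By (3.13) and Lemma 3.7(b), on a likely event,

$$-W_N(F_*)\ge|F_*(h)|+\mathcal C/2-C\ell/N .$$

It is enough to find $\delta\in(0,1)$ such that, on a likely event, the inequality

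$$|F_*(h)|+\mathcal C\le\delta r^4\tag{3.22}$$

is impossible. Constants may now depend on $\bar\rho$, but not on $\delta$.

Fix $t_0>0$ such that $\kappa=\int_{t_0}^T\int_\Omega\chi(\bar\rho)>0$. Tile $(t_0,T)\times\Omega$ by boxes of size $r^2\times r$, discarding the incomplete ones. Fix a nonzero smooth function with compact support in the open unit square and with zero spatial mean at each time. Let $\varphi_j$ be its rescaled copy in the $j$th box, normalized by $\|\varphi_j\|_2=1$.

Put $M_j=\langle\bar\varphi_j,dM\rangle$. These martingales have no common jumps, and their fourth moments are $O(N^{-2})$ by (3.10). Hence the variables $M_j^2-N^{-1}\langle m^a,\bar\varphi_j^2\rangle$ are centered and orthogonal, and their sum has variance $O(r^{-3}N^{-2})=O(r^{11})$. It is thus likely that

$$\sum_jM_j^2=\frac1N\sum_j\langle m^a,\bar\varphi_j^2\rangle+o(r^4).\tag{3.23}$$

Assume (3.22), and let $v=k-\bar g$ and $b=B-\frac E2m$. Then $\|b\|_2\le C\sqrt\delta\,r^2+C/N$ and $\operatorname{osc}v_t\preceq N^{-1/2}$. For the next estimates, norms are taken over $(t_0,T)\times\Omega$. There $\sigma$, $\nabla\sigma$ and $\nabla\bar\rho$ are bounded in $L^2$, and an integration by parts gives

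$$\|\nabla v\|_4^2\le3\sup_t(\operatorname{osc}v_t)\,\|\Delta v\|_2\preceq N^{-1/2}.$$

Let $f$ be either $r^3\sum_j\varphi_j^2$, or $\sum_jc_j\varphi_j$ with $\sum_jc_j^2=1$. In both cases $\|f\|_2\le C$, $\|\nabla f\|_2+[f]\le C/r$ and $\|f\|_\infty\le Cr^{-3/2}$. We have

$$m-\chi(\bar\rho)=\xi-\chi'(\sigma)\nabla Y-\chi'(\bar\rho)\nabla v-(\nabla v)^2 .$$

Integrating by parts in the two middle terms and using Lemma 3.7(c), we obtain

$$|\langle f,m-\chi(\bar\rho)\rangle|\preceq N^{-1/2}r^{-1}=r^{5/2}.\tag{3.24}$$

The first choice of $f$ converges weakly to the indicator of $(t_0,T)\times\Omega$. Since $\|m^a-m\|_2\le C/N$, (3.23) and (3.24) give

$$\sum_jM_j^2=(\kappa+o(1))\,r^4 .\tag{3.25}$$

For the second choice, let $\mathcal L^*=-\partial_t-\frac12\Delta$, so that $\|\mathcal L^*f\|_2\le Cr^{-2}$. Testing the equation for $Y$ against $\bar f$ gives

$$\sum_jc_jM_j=\langle\mathcal L^*f,Y\rangle+\tilde O(N^{-1}r^{-2}).$$

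Insert $Y=(h-\bar g)-v-D$. Since $\mathcal L^*f$ has zero spatial mean, (3.22) and (3.24) yield

$$\Big|\sum_jc_jM_j\Big|\le Cr^{-2}|F_*(h)|+\big|\langle f,b+\tfrac E2\{m-\chi(\bar\rho)\}\rangle\big|+o(r^2)\le(C\sqrt\delta+o(1))\,r^2 .$$

Optimizing over $(c_j)$ contradicts (3.25) when $\delta$ is small. □

PROOF OF COROLLARY 2.3. For (a), apply Theorem 2.1 to

$$F(h)=-(\Lambda+1)\min\{1,\operatorname{dist}(-\nabla h,A)/\delta\}.$$

The two bounds follow from

$$\mathbb P[\pi^N\in A]\le e^{NW_N(F)}\le\mathbb P[\pi^N\in A^\delta]+e^{-N(\Lambda+1)},$$

$$-\inf_AJ\le W(F)\le-\min\{\Lambda,\inf_{A^\delta}J\}.$$

For (b), the monotone function $J_\Xi$ is differentiable at almost every $x$ where it is finite. At such a point there is $\kappa>0$ such that $|J_\Xi(x')-J_\Xi(x)|\le\kappa|x'-x|$ for all $x'\le x+\delta$, provided $\delta\ge0$ is small. Let $F_\delta=-(\kappa+1)(x+\delta-\Xi)_+$. Then

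$$W(F_\delta)\le-J_\Xi(x),\qquad W(2F_\delta)\ge-J_\Xi(x)-\kappa\delta .$$

The upper bound follows from $\mathbb P[\Xi\ge x]\le e^{NW_N(F_0)}$. The lower bound follows from

$$e^{NW_N(2F_\delta)}\le\mathbb P[\Xi\ge x]+e^{-N(\kappa+1)\delta}e^{NW_N(F_\delta)},$$

with $\delta$ a large multiple of $\mathcal E_N$. □

**4. The adjoint equation.** In this section we prove Proposition 3.4 and Lemmata 3.2 and 3.6.

4.1. *The uniform bound.* The equation for $p$ is quadratic and the only a priori control is in $L^1$, the critical space in dimension one. The next lemma requires no smallness.

LEMMA 4.1. *Let $q$ solve (3.4) with $\nu\ge0$, $\|\nu\|_1\le K$ and $|V|\le K(1+q)$. Then*

$$|q_t|_\infty\le C_K\Big\{1+\int_t^T\frac{|\nu_{t'}|_1}{(t'-t+\varepsilon^2)^{1/2}}\,dt'\Big\}.$$

PROOF. Let $\tau=T-t$ and $n(\tau)=|\nu_{T-\tau}|_1$. Extend $q$ and $\nu$ to the line by even reflection, and $V$ by odd reflection. On the strip $0<y-x<1$, let $Q(\tau,x,y)=\int_x^yq$. Then $0\le Q\le2K$ and $|\nabla Q|^2=q(x)^2+q(y)^2$. Moreover,

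$$(\partial_\tau-\tfrac12\Delta_{x,y})Q=(Vq)(y)-(Vq)(x)+\int_x^yS_{\varepsilon^2}\nu .$$

Since $|Vq|\le K+2Kq^2$, the function $\Theta=e^{4KQ}-1$ satisfies the linear inequality

$$(\partial_\tau-\tfrac12\Delta_{x,y})\Theta\le C_K\big\{1+n(\tau)\min(1,(y-x)/\varepsilon)\big\}.$$

It vanishes for $\tau=0$ and for $y=x$, and it is bounded by $C_K$.

The function $\operatorname{erf}(d/2\sqrt\tau)$ solves $\partial_\tau=\partial_d^2$, and $\min(1,d/\varepsilon)\le C\operatorname{erf}(d/2\varepsilon)$. Hence, with $d=y-x$ and $C'_K$ large,

$$C_K'\Big\{d(2-d)+\int_0^\tau n(\tau')\operatorname{erf}\Big(\frac d{2\sqrt{\tau-\tau'+\varepsilon^2}}\Big)d\tau'\Big\}$$

is a supersolution which dominates $\Theta$ on the parabolic boundary. Both functions are periodic along the strip, so the weak maximum principle for the heat equation shows that it dominates $\Theta$ everywhere. Since $4KQ\le\Theta$, it remains to divide by $d$ and let $d\downarrow0$. □

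PROOF OF PROPOSITION 3.4. Let $\hat p$ solve (3.4) with the drift $V$ of $p$ and with $|\nu|$ in place of $\nu$. Then $|p|\le\hat p$, so $|V|\le C(1+\hat p)$ and Lemma 4.1 applies to $\hat p$.

Let $q$ be a solution with data $V',\nu'$ as in the statement, and define $\hat q\ge|q|$ in the same way. The sum $\hat p+\hat q$ solves (3.4) with source $|\nu|+|\nu'|$ and with drift

$$\frac{V\hat p+V'\hat q}{\hat p+\hat q},$$

taken to be zero where the denominator vanishes. This drift is bounded by $C(1+\hat p)$, so Lemma 4.1 applies to $\hat p+\hat q$ as well. By Minkowski's inequality, $p$ and $q$ satisfy the conditions of Definition 3.1 which involve $|\cdot|_1$ and $|\cdot|_\infty$. In particular, their $L^3$ norms are $\preceq1$.

The remaining conditions are proved in the same way for both functions, and we denote by $q,V,\nu$ either set of data. We have $\|Vq\|_{3/2}\preceq1$. By maximal regularity on the circle, the term $\nabla(Vq)$ contributes at most $C\|Vq\|_{3/2}$ to $\|\nabla q\|_{3/2}$. By (3.1), the source contributes at most $\|\nu\|_1$ times the $L^{3/2}(0,T)$ norm of $C(t+\varepsilon^2)^{-2/3}$. Thus $\|\nabla q\|_{3/2}\preceq1$.

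Finally, with $j=\frac12\nabla q+Vq$,

$$q_t-q_{t+\tau}=(1-S_\tau)(q_t-q_{t+\tau})+\int_t^{t+\tau}S_\tau(\nabla j+S_{\varepsilon^2}\nu)\,dt' .$$

In $L^{3/2}$, the three terms are bounded by $C\sqrt\tau\|\nabla q\|_{3/2}$, $C\sqrt\tau\|j\|_{3/2}$ and $C\tau^{-1/6}\tau^{2/3}\|\nu\|_1$. □

4.2. *Products.*

PROOF OF LEMMA 3.2. Let $\kappa(t)$ be one plus the sum of the supremum norms, at time $t$, of the tame functions involved. Then $\kappa\le C/\varepsilon$, $\int\kappa\le C$ and $\int\kappa^2\preceq1$. Since $|q_t|_1\le C$,

$$\|f\|_1\le C\int\kappa,\qquad\|q\|_3^3\le C\int\kappa^2,\qquad\|f\|_2^2\le C\int\kappa^3\preceq\varepsilon^{-1}.$$

Splitting at $|t-t'|=\varepsilon^2$ and using the Schwarz inequality, we also get

$$\sup_t\int_0^T|t-t'|^{-1/2}\kappa(t')\,dt'\preceq1 .$$

Let $\varphi$ be the source associated with $\sigma$. By (3.1)–(3.3), $\|\sigma\|_\infty\preceq1$ and $|\nabla\sigma|\le Ct^{-1/2}+|\Delta G\varphi|$, with $\|\Delta G\varphi\|_3\preceq1$. Hölder's inequality gives $\|\nabla f\|_1\preceq1$ and

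$$\|f\nabla\sigma\|_1\le C\int t^{-1/2}\kappa\,dt+\|q\|_3\|q'\|_3\|\Delta G\varphi\|_3\preceq1 .$$

The boundary terms are $\preceq\int\kappa^2$. This proves the two bounds in $BV$, which also control the space increments in $[f]$.

The time increments are $\preceq\sqrt\tau$ on $(0,T-\tau)$, by Hölder's inequality with exponents $3$ and $3/2$. The two end layers contribute at most $C\sqrt\tau(\int\kappa^2)^{1/2}$. □

4.3. *Discretization.*

PROOF OF LEMMA 3.6. Let $k^\sharp$ be the lattice height whose values on $\mathbb B_N$ are the cell averages of $k$. Put $D'=k^\sharp-k^N$, and let $\varsigma$ be the restriction of $\nabla k-\nabla k^\sharp$ to the points $x/N$. Both $\varsigma$ and $\nabla D'$ vanish at $\pm1$. Averaging the equation for $k$ over a cell gives

$$\partial_tD'(y)=\tfrac N2\big[(\nabla D'+\varsigma)(y+\tfrac1{2N})-(\nabla D'+\varsigma)(y-\tfrac1{2N})\big].$$

Denote by $|\cdot|_N$ the discrete $L^2$ norm. A summation by parts yields

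$$\tfrac d{dt}|D'|_N^2+\tfrac12|\nabla D'|_N^2\le\tfrac12|\varsigma|_N^2,\qquad|D_0'|_N\le C/N .$$

Away from the extreme half cells, $\nabla k^\sharp$ is an average of $\nabla k$ over distances $O(1/N)$. On them it equals $\nabla k(\pm1)$. Treating the two terms of (3.3) separately, we obtain

$$|\varsigma|_N+|\nabla k-\nabla k^\sharp|_2\le C\min\{1,N^{-1}t^{-1/2}\}+CN^{-1}|\Delta G\varphi_t|_2 .$$

The time integral of the square of the right-hand side is at most $CN^{-2}(\ell+\|\varphi\|_2^2)$. Moreover, $|D'|_\infty\le N^{1/2}|D'|_N$ and

$$|k^\sharp-k|_2+N^{-1/2}|k^\sharp-k|_\infty\le CN^{-1}(1+|\nabla G\varphi_t|_2).$$

By (3.2), the first assertion follows. For the second, repeat the argument with $\rho_\pm=0$ and $k_0=0$. All terms which do not contain $\varphi$ are then absent. □

**5. Extremal paths.** In this section we prove Proposition 3.5, whose part (c) is a quantitative counterpart of the density theorem of [8]. We start with two elementary facts.

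First, given a bounded $a$ and $\gamma'\in\mathcal M$, there is a unique path $g\in\mathcal H$ with $g_0=h^{\gamma'}$ and source $\chi(\rho)(E/2+a)$. To see this, replace $\chi$ by its positive part $\chi_+$, which is bounded and Lipschitz. By (3.1), the equation

$$\rho=-\nabla k^0-\nabla G\big[\chi_+(\rho)(E/2+a)\big]$$

is solved by contraction in $L^2$ on successive short time intervals. The solution depends continuously on $a\in L^2$ as long as $a$ stays uniformly bounded, and by (3.2) so does $g$ in the uniform norm. Testing the equation for $\rho$ against $(\rho-1)_+$ and $(-\rho)_+$, which vanish at the boundary, shows that $0\le\rho\le1$.

Second, $I(\cdot|\gamma)$ has compact level sets, and hence so does $J$. Indeed, if $I(g_n|\gamma)\le\Lambda$, the sources are bounded in $L^2$. Along a subsequence, $g_n\to g$ uniformly, $\rho_n\to\rho$ in $L^2$, and $\chi(\rho_n)^{1/2}a_n$ converges weakly to some $\alpha$. Then $g$ has source $\frac E2\chi(\rho)+\chi(\rho)^{1/2}\alpha$, so $I(g|\gamma)\le\frac12\|\alpha\|_2^2\le\Lambda$.

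PROOF OF PROPOSITION 3.5. (a) By (3.5) and the definition of $\lambda$,

$$\langle\mu,v+Y\rangle=\int_\Omega p_0v_0+\langle p,\mathcal Lv\rangle+\langle\lambda,Y\rangle+\tfrac12\langle f,\chi'(\rho)\nabla(v+Y)\rangle .$$

Here $\mathcal Lv=\frac E2\{m-\chi(\rho)\}+b-\chi(\rho)p$. Since $\sigma=\rho-\nabla v$ and $\chi$ is quadratic,

$$\chi'(\rho)\nabla(v+Y)=\chi(\rho)-m-w .$$

Substitute these two expressions, and recall that $f=p^2+Ep$ and $I(g)=\frac12\langle\chi(\rho),p^2\rangle$. The identity follows.

(b) For a continuous function $g$, let

$$\Sigma=S_{\varepsilon^2}(h-g),\qquad\omega=(|\Sigma|-\|\Sigma\|_\infty+\varepsilon)_+,\qquad\nu[g]=K\,\frac{\Sigma}{\max\{|\Sigma|,\varepsilon\}}\,\frac\omega{\|\omega\|_1}.$$

The assumptions on $h$ ensure that $\|\omega\|_1>0$. The map $g\mapsto\nu[g]$ is continuous for the uniform norm, and

$$\|\nu[g]\|_1\le K,\qquad\langle\nu[g],\Sigma\rangle\ge K(\|\Sigma\|_\infty-2\varepsilon)_+ .\tag{5.1}$$

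By Lemma 4.1, applied to the solution with source $|\nu|$, there is a number $H$ which bounds every solution $q$ of (3.4) such that $\|\nu\|_1\le K$ and $|V|\le\frac12(|E|+|q|)$. Let $\mathcal K=\{p\in L^2(\Omega_T):|p|\le H\}$.

Given $p\in\mathcal K$, let $g$ be the path starting from $h^{\gamma'}$ with source $\chi(\rho)(E/2+p)$. Solve (3.4) with $\nu=\nu[g]$ and $V=\frac12\chi'(\rho)(p+E)$, and truncate the solution $q$ at $\pm H$. This defines a continuous map of $\mathcal K$ into itself. The paths $g$ range over a relatively compact set, so the functions $\nu[g]$ are uniformly bounded. By the energy estimate for (3.4) and the Aubin–Lions lemma, the image of the map is relatively compact.

Schauder's theorem provides a fixed point. There $|p|\le|q|$, so $|q|\le H$ and $p=q$. The triple $(g,p,S_{\varepsilon^2}\nu[g])$ is therefore extremal. Since $h-g$ is $1$-Lipschitz in space, $\|h-g-\Sigma\|_\infty\le C\varepsilon$, and the first bound follows from (5.1).

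For the second, apply (a) with $Y=0$ and $b=0$, taking for $k$ the hydrodynamic path starting from $g_0$ and $m=\chi(\sigma)$. Then $w=(\nabla v)^2\le1$ and $f\ge-E^2/4$, so

$$I(g)+\langle\mu,k-g\rangle\le E^2T/4 .$$

By (5.1), $\langle\mu,h-g\rangle\ge0$. Hence $I(g)\le E^2T/4+K\|h-k\|_\infty$, and $k$ is bounded by a constant.

(c) Apply (b) to $h=g^*$, whose norm is bounded in terms of $\Lambda$. Then use (a) with $k=g^*$, $Y=0$ and $m=\chi(-\nabla g^*)$. In this case $w=(\nabla v)^2$ and $\langle p,b\rangle-\frac12\langle m,p^2\rangle\le I(g^*)$. Thus

$$I(g)+K\|v\|_\infty\le I(g^*)+K(C_0\varepsilon+|v_0|_\infty)+\tfrac{E^2}8\|\nabla v\|_2^2 .$$

By (3.2), (3.3) and the bound on $I(g)$ in (b),

$$\|\nabla v\|_2^2\le\|v\|_\infty\|\Delta v\|_1\le C_\Lambda\sqrt K\,\|v\|_\infty,$$

where $C_\Lambda$ does not depend on $K$. It suffices to choose $K$ with $K-\frac{E^2}8C_\Lambda\sqrt K\ge L$. □
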